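\documentclass[11pt]{article}
\usepackage[body={16.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma_{\!F}}
\newcommand{\w}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dm}{d^{\times}\!}
\newcommand{\ii}{\mathsf i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ab}{|\cdot|}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf A solution of the star-triangle relation for every local field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a solution of the star-triangle relation, with positive Boltzmann weights, for each local field $F$. The spins are the tempered representations of $PGL_2(F)$, and the weights are Rankin--Selberg gamma factors. The complex field gives the gamma function model of Kels. The real field gives a new model with Euler gamma function weights, and each non-archimedean field gives a new model with elementary weights. All of these follow from one beta integral for $GL_2(F)$, which we prove.
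\end{abstract}

For a planar spin model whose interactions are carried by edges, integrability rests on one local identity. This is the star-triangle relation, which exchanges three edges meeting at a site for the three edges of a triangle \cite{Baxter}. Solutions with continuous spins are closely tied to beta integrals, and the elliptic beta integral gives the master solution of Bazhanov and Sergeev \cite{BS}. By a limit of that solution, Kels \cite{Kels1} found a model with spins $(x,n)\in\mathbb R\times\mathbb Z$ and positive weights built from the Euler gamma function.

Kels' relation has since been extended in two ways. There are now elliptic solutions whose spins have a discrete component \cite{Kels2,CGS}. At the level of the gamma function, Sarkissian and Spiridonov \cite{SS} and Derkachov and Manashov \cite{DM} embedded it in a six-parameter beta integral for the gamma function of the field $\mathbb C$. Over $\mathbb Q_p$, the solution studied so far is of a different kind, with spins in the field itself and power-law weights \cite{GK}. Here we show that Kels' model is the case $F=\mathbb C$ of a construction that works for every local field $F$. The starting point is that $\mathbb R\times\mathbb Z$, taken up to sign, is the tempered dual of $PGL_2(\mathbb C)$, with Plancherel density proportional to $x^2+n^2$. We prove a beta integral \eqref{main} over the tempered dual of $GL_2(F)$, which for $F=\mathbb C$ is the integral of \cite{SS,DM}, and derive from it a positive solution \eqref{weights} of the star-triangle relation. To our knowledge both are new for every $F\ne\mathbb C$. These fields have discrete series representations, which enter as spins of a type absent from the complex model. The result extends the gamma function solutions, and we do not claim that it contains the elliptic ones.

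Some of the ingredients are known. Barnes-type identities for $GL_2$ over a local field were studied by Li \cite{Li}, and the expression of a Rankin--Selberg factor through two Bessel functions goes back to Soudry \cite{Soudry}. The Bessel--Plancherel formula used below is a form of the Whittaker--Plancherel theorem (see \cite{SV,QY}). We include proofs of both in the uniform form that we need. Obtaining beta integrals from a Plancherel formula is a method of Koornwinder and Neretin \cite{Neretin}. Related uses of harmonic analysis over a general local field are Sakellaridis' Hankel transforms \cite{Sak} and the $6j$ symbols of Venkatesh and Wang \cite{VW}.

Place a spin $\sigma_i$, taking values in a measure space $(X,\mu)$, at each site $i$ of a square lattice. Give the horizontal edges a symmetric weight $\w_\beta$ and the vertical edges the weight $\w_{1-\beta}$, where $0<\beta<1$. With the boundary spins held fixed, the partition function is
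\begin{equation}
\mathcal Z=\int\prod_{(ij)}\w_\beta(\sigma_i,\sigma_j)\prod_{(kl)}\w_{1-\beta}(\sigma_k,\sigma_l)\prod_m d\mu(\sigma_m).
\end{equation}
The star-triangle relation asks that, for $\beta_j>0$ with $\beta_1+\beta_2+\beta_3=1$,
\begin{equation}\label{str}
\int_X\prod_{j=1}^3\w_{1-\beta_j}(\sigma_j,\rho)\,d\mu(\rho)
=\mathcal R\,\w_{\beta_1}(\sigma_2,\sigma_3)\,\w_{\beta_2}(\sigma_1,\sigma_3)\,\w_{\beta_3}(\sigma_1,\sigma_2),
\end{equation}
where $\mathcal R$ depends only on the $\beta_j$.

We first describe the spins. Let $F$ be a local field of any characteristic, with normalised absolute value $\ab$. Fix a nontrivial additive character $\psi$ and the self-dual measure $dx$, and put $\hat\alpha(y)=\int\alpha(x)\psi(xy)dx$ and $\dm x=dx/|x|$. Characters $\nu$ of $F^\times$ are unitary unless called quasi-characters, and $d\nu$ is the measure dual to $\dm x$. In $G=GL_2(F)$ write
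\[
n(x)=\mat1x01,\qquad \bar n(x)=\mat10x1,\qquad a(y)=\mat y001,\qquad w=\mat01{-1}0 .
\]
Let $X_\omega$ be the set of irreducible tempered representations of $G$ with central character $\omega$. It consists of the principal series $\rho_\nu=\rho_{\omega/\nu}$, induced from the pair $(\nu,\omega/\nu)$, and of the discrete series, which are isolated points. Let $\mu_\omega$ be the Plancherel measure on $X_\omega$, where $G$ modulo its centre carries the Haar measure $|t|^{-1}dx\,\dm t\,du$ in the coordinates $n(x)a(t)wn(u)$. By Harish-Chandra's theorem \cite{Wallach,Wald}, $\mu_\omega$ has an atom at each discrete series, and a smooth density on the principal series which is positive for $\nu^2\neq\omega$. In particular its support is all of $X_\omega$. We write $\omega_\rho$ for the central character of $\rho$, and $\rho^\vee$ for the contragredient.

If $\tau$ is a character, a tempered representation $\rho$ of $G$, or a pair $\rho\times\sigma$ of these, set
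\begin{equation}
\G(s,\tau)=\gamma(1-s,\tau^\vee,\psi),
\end{equation}
where $\gamma$ is the gamma factor of Tate, Jacquet--Langlands or Rankin--Selberg, respectively \cite{Tate,JL,J72}. For a character this is the Gelfand--Graev gamma function $\int\psi(x)\nu(x)|x|^s\dm x$. These factors coincide with those of the Langlands parameters, so that for example $\G(s,\rho_\nu\times\sigma)=\G(s,\sigma\otimes\nu)\G(s,\sigma\otimes\omega/\nu)$. For $\re s>0$ they are holomorphic in $s$ and continuous in $\tau$, and a twist by $\ab^{\ii t}$ shifts $s$ by $\ii t$. They satisfy
\begin{equation}\label{refl}
\G(s,\tau)\,\G(1-s,\tau^\vee)=\delta,\qquad \overline{\G(s,\tau)}=\delta\,\G(\bar s,\tau^\vee),
\end{equation}
with $\delta=\nu(-1)$, $\omega_\rho(-1)$, $1$ in the three cases. Hence they have no zeros for $0<\re s<1$, and have modulus one for $\re s=\frac12$.

Let $C\geq1$ denote the analytic conductor. Locally uniformly in $\sigma$ and in $\re s>0$, one has for all $\nu$ and all $\rho\in X_\omega$
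\begin{equation}\label{size}
\G(s,\sigma\otimes\nu)=O\big(C(\nu)^{2\re s-1}\big),\qquad
\G(s,\rho\times\sigma)=O\big(C(\rho)^{2\re s-1}\big).
\end{equation}
Moreover $C^{-1-\varepsilon}$ is integrable for both $d\nu$ and $d\mu_\omega$, for every $\varepsilon>0$. For archimedean $F$ these statements follow from Stirling's formula and the classical Plancherel densities. Otherwise, once $C(\nu)$ and $C(\rho)$ are large, $\sigma\otimes\nu$ and $\rho\times\sigma$ have trivial $L$-factors and conductors $C(\nu)^2$ and $C(\rho)^2$. The set $\{C\le T\}$ then has measure $O(T)$, which for $\mu_\omega$ follows from the Plancherel formula for the projector onto the vectors of a given level.

Our main result is the following beta integral. \emph{Let $\omega,\omega_1,\omega_2,\omega_3$ be characters with $\omega^3\omega_1\omega_2\omega_3=1$, let $\sigma_j\in X_{\omega_j}$, and let $\re s_j>0$ with $s_1+s_2+s_3=\frac12$. Then}
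\begin{equation}\label{main}
\int_{X_\omega}\prod_{j=1}^3\G(s_j,\rho\times\sigma_j)\,d\mu_\omega(\rho)
=\prod_{j=1}^3\G(2s_j,\omega\omega_j)\prod_{j<k}\G\big(s_j+s_k,\sigma_j\times(\sigma_k\otimes\omega)\big).
\end{equation}
The integrand is $O(C(\rho)^{-2})$ by \eqref{size}. So the integral converges absolutely, is continuous in the $\sigma_j$ and is holomorphic in the $s_j$. We will deduce \eqref{main} from three identities for Bessel functions, \eqref{planch}, \eqref{euler} and \eqref{barnes} below. The idea is that, after two Bessel transforms, \eqref{main} reduces to the rule $\theta_1(1-x)\theta_2(1-x)=(\theta_1\theta_2)(1-x)$ for characters.

Let $\Hs=L^2(F^\times,\dm z)$, and let $(u,v)=\int uv\,\dm z$ be the \emph{bilinear} pairing. Functions on $F^\times$ will also denote multiplication operators. For tempered $\sigma$, define the Bessel function $J_\sigma$ as the distribution with Mellin transform $\G(s,\sigma\otimes\nu)$. That is, for $\phi\in C_c^\infty(F^\times)$ and $\tilde\phi(\chi)=(\phi,\chi)$,
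\begin{equation}\label{Jdef}
\int J_\sigma(zy)\phi(y)\,\dm y=|z|^{-e}\int\G(e,\sigma\otimes\nu)\,\tilde\phi(\nu^{-1}\ab^{-e})\,\nu^{-1}(z)\,d\nu .
\end{equation}
By a shift of contour the right side does not depend on $e>0$. Thus \eqref{Jdef} is $O(|z|^{-e})$ for every $e>0$, with a constant that is a continuous seminorm of $\phi$. For $0<e<\frac14$, \eqref{size} shows that $\nu\mapsto\G(e,\sigma\otimes\nu)$ is square integrable. Hence $J_\sigma$ is a function, and
\begin{equation}\label{JL2}
|z|^eJ_\sigma\in\Hs\qquad(0<e<\tfrac14),
\end{equation}
with continuous dependence on $\sigma$. From the definition and \eqref{refl},
\begin{equation}\label{Jconj}
J_{\sigma\otimes\nu}=\nu J_\sigma,\qquad \overline{J_\sigma}=\omega_\sigma(-1)J_{\sigma^\vee}=\omega_\sigma(-1)\,\omega_\sigma^{-1}J_\sigma .
\end{equation}
Let $H_{\sigma,s}$ be the operator with the symmetric kernel $|zy|^sJ_\sigma(zy)$. For $\re s=\frac12$ it acts on Mellin transforms by $\nu\mapsto\nu^{-1}$ and a multiplier of modulus one, so it is unitary on $\Hs$. In that case \eqref{Jconj} gives
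\begin{equation}\label{Hinv}
H_{\sigma,s}^{-1}=\eta(-1)\,\eta H_{\sigma,s}\eta,\qquad \eta=\omega_\sigma^{-1}\ab^{1-2s}.
\end{equation}

We quote two results from representation theory. The first is the Kirillov model \cite{JL,J09,MV}. Let $W$ run over the smooth $\psi$-Whittaker functions of a tempered $\rho$. The functions $y\mapsto W(a(y))$ include $C_c^\infty(F^\times)$, and they realise $\rho$ unitarily on $\Hs$. Here $n(x)$ acts as multiplication by $\psi(xy)$, the element $a(t)$ acts by $y\mapsto yt$, and
\begin{equation}\label{kir}
\rho(w)=H_{\rho,1/2}\,\omega_\rho^{-1}.
\end{equation}
Formula \eqref{kir} is the functional equation for $GL_2\times GL_1$, rewritten by means of \eqref{Jdef}. For all $\varepsilon,N>0$, and uniformly for $k$ in compact subsets of $G$,
\begin{equation}\label{gauge}
W(a(y)k)=O\big(|y|^{1/2-\varepsilon}(1+|y|)^{-N}\big).
\end{equation}

The second is the Rankin--Selberg functional equation (\cite[Theorem 14.8]{J72}, see also \cite{JPSS}, and \cite{J09} for smooth archimedean data). Let $W'$ be a $\psi^{-1}$-Whittaker function of a tempered $\sigma$, and put $\Omega=\omega_\rho\omega_\sigma$. For a Schwartz function $\Phi$ on $F^2$ let $\Phi^*(x,y)=\iint\Phi(u,v)\psi(yu-xv)\,du\,dv$. The integrals over $n(F)\backslash G$
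\[
\Psi=\int WW'(g)\,\Phi\big((0,1)g\big)|\det g|^s\,dg,\qquad
\Psi^*=\int WW'(g)\,\Phi^*\big((0,1)g\big)\,\Omega^{-1}(\det g)|\det g|^{1-s}\,dg
\]
converge absolutely for $0<\re s<1$, and
\begin{equation}\label{RS}
\Psi=\omega_\sigma(-1)\,\G(s,\rho\times\sigma)\,\Psi^* .
\end{equation}

The first of our three identities is the Bessel--Plancherel formula. \emph{The map $(\B\phi)(\rho)=(J_\rho,\phi)$ extends from $C_c^\infty(F^\times)$ to a unitary map $\B:\Hs\to L^2(X_\omega,\mu_\omega)$.} By \eqref{Jconj}, its isometry property can be written as
\begin{equation}\label{planch}
\int_{X_\omega}\B u\;\B u'\,d\mu_\omega=\omega(-1)\,(\omega u,u').
\end{equation}
To prove this, take Schwartz functions $\alpha,\alpha'$ on $F$. Let $f$ be the function on $G$ which transforms by $\omega^{-1}$ under the centre and has
\[
f\big(n(x)a(t)wn(u)\big)=\alpha(x)\,|t|^{1/2}\phi(t)\,\alpha'(u).
\]
It is integrable modulo the centre, with $L^2$ norm $\|\alpha\|\|\phi\|\|\alpha'\|$. By \eqref{kir}, the operator $\rho(f)$ on $\Hs$ has the kernel
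\[
\hat\alpha(y)\,\hat\alpha'(y')\,\omega^{-1}(y')\,|yy'|^{1/2}\,(\B\phi_{yy'})(\rho),\qquad \phi_c(t)=\phi(t/c).
\]
The Plancherel formula for $f$ therefore reads
\[
\iint|\hat\alpha(y)\hat\alpha'(y')|^2\,\|\B\phi_{yy'}\|^2\,dy\,dy'=\|\hat\alpha\|^2\|\hat\alpha'\|^2\|\phi\|^2 .
\]
As $\alpha,\alpha'$ are arbitrary, $\|\B\phi_c\|=\|\phi\|$ for almost all $c$. Letting $c\to1$, Fatou's lemma gives $\|\B\phi\|\le\|\phi\|$ for every $\phi$. Then $\|\B\phi_c\|$ is continuous in $c$, so $\B$ is an isometry. Now let $m$ be orthogonal to the range of $\B$. For any Hilbert--Schmidt operator $T$ on $\Hs$, the family $m(\rho)T$ is orthogonal to all the families $\rho(f)$. The functions $f$ span a dense subspace, so the Plancherel theorem forces $m=0$, and $\B$ is onto.

We record two consequences of \eqref{JL2}. The formula $(\B u)(\rho)=(J_\rho,u)$ remains valid for $u\in\Hs$ whenever $|z|^{-e}u\in\Hs$ for some $0<e<\frac14$, as one sees by approximating $u$ in both norms. Next, for a bounded measurable $f$ of compact support on $X_\omega$, put
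\begin{equation}\label{Jf}
J_f=\int f(\rho)J_\rho\,d\mu_\omega(\rho).
\end{equation}
This is the transpose of $\B$ applied to $f$. Thus $\|J_f\|=\|f\|$, and $|z|^eJ_f\in\Hs$ for $0\le e<\frac14$.

The second identity is an analogue of Euler's transformation of the hypergeometric function. \emph{Let $\rho,\sigma$ be tempered, let $0<\re s<1$, and put $\theta=(\omega_\rho\omega_\sigma)^{-1}\ab^{1-2s}$ and $\check\theta(x)=\theta(1-x)$. Then for $\phi\in C_c^\infty(F^\times\setminus\{1\})$,}
\begin{equation}\label{euler}
(J_\rho,H_{\sigma,s}\phi)=\omega_\rho(-1)\,\G(s,\rho\times\sigma)\,\big(J_\rho,\theta H_{\sigma,s}\check\theta\phi\big).
\end{equation}
For the proof, let $\chi$ be a quasi-character with $|\chi|=\ab^c$, $c>0$, and define for $Q\in C_c^\infty(F^\times\times F^\times)$
\[
K_\chi[Q]=\int\chi(z)\Big(\iint J_\rho(zy)J_\sigma(zy')\,Q(y,y')\,\dm y'\,\dm y\Big)\dm z .
\]
Once the $y'$ integral is done, \eqref{Jdef} and \eqref{JL2} show that the remaining integrals converge absolutely and that $K_\chi$ is a distribution. The substitutions $z\to z/y$, $y'=xy$ give
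\begin{equation}\label{Kred}
K_\chi[Q]=\int\chi(z)J_\rho(z)\Big(\int J_\sigma(zx)\,Q_\chi(x)\,\dm x\Big)\dm z,\qquad
Q_\chi(x)=\int\chi^{-1}(y)\,Q(y,xy)\,\dm y .
\end{equation}

Choose $W$ and $W'$ so that the functions
\[
\xi(y)=|y|^{1/2}\omega_\rho^{-1}(y)\,W(a(y)),\qquad \xi'(y)=|y|^{1/2}\omega_\sigma^{-1}(-y)\,W'(a(y))
\]
are given elements of $C_c^\infty(F^\times)$. On $n(F)\backslash G$ use the coordinates $g=r\,a(z)wn(u)$, $r\in F^\times$, in which $dg=|z|^{-1}\dm r\,\dm z\,du$ and $(0,1)g=(-r,-ru)$. Apply \eqref{kir} to $W$ and to the $\psi$-Whittaker function $W'(a(-1)g)$. This gives
\[
WW'(g)=\Omega(r)\,|z|\iint J_\rho(zy)J_\sigma(zy')\,\xi(y)\xi'(y')\,\psi\big(u(y-y')\big)\,\dm y\,\dm y' .
\]
Take $\Phi(x,y)=\int A(-x,k)\psi(-yk)\,dk$ with $A\in C_c^\infty(F^\times\times F)$. Then $\Phi^*$ is given by the same formula with the two arguments of $A$ exchanged. Integrating over $r$, and then over $u$ by Fourier inversion, we find
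\begin{equation}\label{Psi}
\Psi=K_{\ab^s}\big[\xi(y)\xi'(y')h(y'-y)\big],\qquad h(k)=\int\Omega(r)|r|^{2s-1}A(r,k/r)\,\dm r .
\end{equation}
If $A\in C_c^\infty(F^\times\times F^\times)$, the same computation applies to $\Psi^*$. It replaces $\ab^s$ by $\theta\ab^s$, and $h(k)$ by
\[
\int\Omega^{-1}(r)|r|^{1-2s}A(k/r,r)\,\dm r=\theta(k)h(k).
\]
Every $h\in C_c^\infty(F^\times)$ arises from such an $A$, of the form $\alpha(r)h(rk)$. When $\xi,\xi'$ have disjoint supports, we can thus arrange that $h(y'-y)=1$ on the support of $Q=\xi(y)\xi'(y')$. Then \eqref{RS} becomes
\[
K_{\ab^s}[Q]=\omega_\sigma(-1)\,\G(s,\rho\times\sigma)\,K_{\theta\ab^s}\big[\theta(y'-y)\,Q\big].
\]
These products span a dense subspace of the test functions supported off the diagonal, so the equation holds for all such test functions. Take $Q=\alpha(y)|y'|^s\phi(y'/y)$ with $\int\alpha\,\dm y=1$. The functions $Q_\chi$ in \eqref{Kred} for the two sides are $|x|^s\phi(x)$ and $\theta(x-1)|x|^s\phi(x)$. Since $\omega_\sigma(-1)\theta(-1)=\omega_\rho(-1)$, this proves \eqref{euler}.

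The third identity is a form of Barnes' first lemma. \emph{For tempered $\rho,\sigma$ and $0<\re s<\frac12$,}
\begin{equation}\label{barnes}
\int J_\rho(z)J_\sigma(z)\,|z|^s\,\dm z=\frac{\G(s,\rho\times\sigma)}{\G(2s,\omega_\rho\omega_\sigma)} .
\end{equation}
In this range, \eqref{JL2} and the Cauchy--Schwarz inequality show that $K_{\ab^s}$ is integration against the continuous function $K(y,y')=\int J_\rho(zy)J_\sigma(zy')|z|^s\dm z$. Note that $K(y,y)=|y|^{-s}K(1,1)$. Put
\[
I(v)=\int WW'\big(a(z)\bar n(v)\big)\,\Omega^{-1}(z)|z|^{-s}\,\dm z ,
\]
and choose $\xi,\xi'$ with $I(0)\ne0$. By \eqref{gauge}, $I$ is continuous. It is also bounded, because $\bar n(v)=v\,n(1/v)\,a(v^{-2})\mat0{-1}1{1/v}$ gives $I(v)=O(|v|^{-2\re s})$ for $|v|\ge1$. Now take
\[
A(r,k)=\alpha(r)\,|t|^{-1}\alpha'(k/t),\qquad \int\Omega(r)|r|^{2s}\alpha(r)\,\dm r=\int\alpha'(k)\,dk=1,
\]
with $\alpha\in C_c^\infty(F^\times)$ and $\alpha'\in C_c^\infty(F)$, and let $t\to0$. The function $h$ in \eqref{Psi} is an approximate identity, so
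\[
\Psi\to\int K(y,y)\,\xi(y)\xi'(y)\,|y|^{-1}\dm y=\omega_\sigma(-1)\,K(1,1)\,I(0).
\]
On the other side, $\Phi^*(x,y)=|t|^{-1}\alpha'(-x/t)\hat\alpha(-y)$. In the coordinates $g=r\,a(z)\bar n(v)$ the same Haar measure is $|z|^{-1}\dm r\,\dm z\,dv$, and $(0,1)g=(rv,r)$. After rescaling $v$,
\[
\Psi^*=\iint I(-tv/r)\,\alpha'(v)\,\hat\alpha(-r)\,\Omega^{-1}(r)|r|^{1-2s}\,dv\,\dm r\;\to\;\frac{I(0)}{\G(2s,\Omega)} ,
\]
by dominated convergence and Tate's functional equation. Inserting the two limits in \eqref{RS} proves \eqref{barnes}.

We can now prove \eqref{main}. Fix $\sigma_3$, and for $j=1,2$ let $f_j$ be a bounded measurable function of compact support on $X_{\omega_j}$. Let $0\le\re s_1,\re s_2<\frac18$ and $s_3=\frac12-s_1-s_2$. In the notation \eqref{Jf}, put
\[
u_j=|z|^{s_j}J_{f_j},\qquad v_j=|z|^{s_j}J_{g_j},\qquad
g_j(\sigma_j)=\G\big(s_j+s_3,(\sigma_j\otimes\omega)\times\sigma_3\big)\,f_j(\sigma_j).
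\]
Let $\B$ be the transform onto $L^2(X_\omega)$, and let $D$ be multiplication by $\G(s_3,\rho\times\sigma_3)$ on that space. We claim that
\begin{equation}\label{smeared}
\int_{X_\omega}\B u_1\cdot D\B u_2\;d\mu_\omega=\omega_1(-1)\,\omega_2(-1)\,(\omega v_1,v_2).
\end{equation}

Suppose first that $s_1,s_2$ are imaginary. Then $H=H_{\sigma_3,s_3}$ is unitary, and so are $D$ and the characters
\[
\theta_1=\omega\omega_2\ab^{2s_2},\qquad \theta_2=\omega\omega_1\ab^{2s_1},\qquad
\theta=(\omega\omega_3)^{-1}\ab^{1-2s_3},\qquad \eta=\omega\theta .
\]
The two balancing conditions say exactly that $\theta_1\theta_2=\theta$. As $C_c^\infty(F^\times\setminus\{1\})$ is dense in $\Hs$, the identity \eqref{euler} for $\rho\in X_\omega$ gives $\B H=\omega(-1)D\B\theta H\check\theta$. By \eqref{Hinv} this means
\[
D\B=\omega(-1)\,\eta(-1)\,\B H\check\theta^{-1}\eta H\omega .
\]
By \eqref{planch} and the symmetry of $H$, the left side of \eqref{smeared} therefore equals
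\begin{equation}\label{mid}
\eta(-1)\,\big(H\omega u_1,\;\check\theta^{-1}\eta H\omega u_2\big).
\end{equation}
Next apply \eqref{euler} to the tempered representation $\rho=\sigma_j\otimes\omega\ab^{s_j}$, with $\sigma=\sigma_3$ and $s=s_3$. Here $J_\rho=\omega|z|^{s_j}J_{\sigma_j}$, and the character appearing in \eqref{euler} is $\theta_j$. Integrating against $f_j$ and transposing, we get
\[
H\omega u_j=\omega_j(-1)\,\check\theta_jH\theta_j\omega v_j .
\]
Substitute this in \eqref{mid}. The factors depending on $1-x$ cancel, because $\check\theta_1\check\theta_2=\check\theta$. Since $H\eta H=\eta(-1)\eta^{-1}$ by \eqref{Hinv}, what remains is
\[
\omega_1(-1)\,\omega_2(-1)\,\big(\theta_1\omega v_1,\eta^{-1}\theta_2\omega v_2\big)=\omega_1(-1)\,\omega_2(-1)\,(\omega v_1,v_2).
\]
This proves \eqref{smeared} for imaginary $s_1,s_2$.

In the whole range $0\le\re s_1,\re s_2<\frac18$, the vectors $u_j,v_j\in\Hs$ are continuous in $(s_1,s_2)$, and holomorphic in each variable where its real part is positive. This follows by dominated convergence from the properties of \eqref{Jf}. Since $\frac14<\re s_3\le\frac12$, the multiplier $D$ is bounded, locally uniformly in $s_3$, by \eqref{size}. So both sides of \eqref{smeared} have the same continuity and holomorphy. A holomorphic function on a strip which vanishes continuously on one boundary line is zero, by Schwarz reflection. Applying this in $s_1$ and then in $s_2$ proves \eqref{smeared} in the whole range.

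Finally let $0<\re s_1,\re s_2<\frac18$. By \eqref{JL2} and \eqref{barnes},
\begin{align*}
(\B u_j)(\rho)&=\int f_j(\sigma_j)\,\frac{\G(s_j,\rho\times\sigma_j)}{\G(2s_j,\omega\omega_j)}\,d\mu_{\omega_j}(\sigma_j),\\
(\omega v_1,v_2)&=\iint g_1(\sigma_1)g_2(\sigma_2)\,\frac{\G\big(s_1+s_2,\sigma_1\times(\sigma_2\otimes\omega)\big)}{\G\big(1-2s_3,(\omega\omega_3)^{-1}\big)}\,d\mu_{\omega_1}(\sigma_1)\,d\mu_{\omega_2}(\sigma_2).
\end{align*}
By \eqref{refl}, the reciprocal of the last denominator is $\omega_1(-1)\omega_2(-1)\G(2s_3,\omega\omega_3)$, so the signs in \eqref{smeared} cancel. The bound \eqref{size} allows the integrals on the left of \eqref{smeared} to be interchanged. Hence the two sides of \eqref{main} have the same integral against every $f_1(\sigma_1)f_2(\sigma_2)$. They agree for almost all $\sigma_1,\sigma_2$, and then for all by continuity. Analytic continuation removes the condition $\re s_1,\re s_2<\frac18$, and the proof of \eqref{main} is complete.

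The same identities fix the measure explicitly. From $\|J_f\|=\|f\|$, \eqref{Jconj} and \eqref{barnes},
\[
\|f\|^2=\lim_{s\to0^+}\omega(-1)\iint f(\rho)\overline{f(\sigma)}\,\frac{\G(s,\rho\times\sigma^\vee)}{\G(2s,1)}\,d\mu_\omega(\rho)\,d\mu_\omega(\sigma).
\]
For a discrete series $\rho=\sigma$ the ratio tends to $2\G(0,\mathrm{Ad}\,\rho)$, where $\mathrm{Ad}\,\rho$ is the three-dimensional adjoint of the parameter. For $\rho=\rho_\nu$ and $\sigma=\rho_{\nu\lambda}$, with $\nu^2\ne\omega$ and $\lambda$ near $1$, the ratio contains $\G(s,\lambda)\G(s,\lambda^{-1})/\G(2s,1)$. This is the Mellin transform of $|x|^s|1+x|^{-2s}$, so it tends to the delta function at $\lambda=1$. The other two factors then tend to $\omega(-1)|\G(0,\nu^2/\omega)|^2$. We recover the known formulas \cite{HII}
\begin{equation}\label{measure}
\mu_\omega(\{\rho\})=\frac1{2\,|\G(0,\mathrm{Ad}\,\rho)|},\qquad
d\mu_\omega(\rho_\nu)=\frac{d\nu}{|\G(0,\nu^2/\omega)|^2},
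\end{equation}
where each pair $\{\nu,\omega/\nu\}$ is counted once.

To obtain a lattice model, take all the central characters to be trivial and put $s_j=\beta_j/2$. Then \eqref{main} shows that \emph{for every local field $F$, the star-triangle relation \eqref{str} holds on the tempered dual $X=X_1$ of $PGL_2(F)$, with the Plancherel measure $\mu=\mu_1$ and}
\begin{equation}\label{weights}
\w_\beta(\rho,\sigma)=\G\Big(\frac{1-\beta}2,\rho\times\sigma\Big),\qquad
\mathcal R=\prod_{j=1}^3\G(\beta_j,1).
\end{equation}
\emph{For $-1<\beta<1$ these weights are symmetric and strictly positive, and satisfy $\w_\beta\w_{-\beta}=1$.} Indeed, the spins are self-dual, so \eqref{refl} gives this inversion relation and shows that $\w_\beta$ is real and nonzero. At $s=\frac12$ we have $\theta=1$, and \eqref{euler} reads $\B H_{\sigma,1/2}=\w_0(\cdot,\sigma)\B H_{\sigma,1/2}$. As $\B H_{\sigma,1/2}$ is onto, $\w_0=1$ almost everywhere, and hence everywhere. Positivity follows by continuity in $\beta$.

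The weights can be written out using \eqref{measure} and the standard formulas for local factors \cite{Tate}. For the archimedean fields it is convenient to put
\[
E_\beta(u)=\left|\frac{\Gamma\big(\frac{1-\beta+u}2\big)}{\Gamma\big(\frac{1+\beta+u}2\big)}\right| ,
\]
with $\Gamma$ the Euler gamma function. For $F=\mathbb C$ and $\psi(z)=e^{2\pi\ii(z+\bar z)}$, a spin is a pair $\pm(x,n)\in\mathbb R\times\mathbb Z$, corresponding to $\nu(z)=(z/\bar z)^{n/2}(z\bar z)^{\ii x/2}$. One finds
\begin{equation}
d\mu=\frac{x^2+n^2}{32\pi^4}\,dx,\qquad
\w_\beta(x,n\,|\,y,m)=(2\pi)^{4\beta}\prod_\pm E_\beta\big(|n\pm m|+\ii(x\pm y)\big)^2 .
\end{equation}
Up to normalisation this is the solution of \cite{Kels1}. With general central characters, \eqref{main} continues analytically to the six-parameter integral of \cite{SS,DM}. The integer and half-integer cases of that integral correspond to $\omega$ being a square or not.

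For $F=\mathbb R$ and $\psi(x)=e^{2\pi\ii x}$ there are two kinds of spin. The principal series give pairs $(x,\epsilon)$ with $x\ge0$ and $\epsilon\in\{0,1\}$, corresponding to $\nu=\mathrm{sgn}^\epsilon\ab^{\ii x}$. The discrete series of weight $n+1$ give the odd positive integers $n$. The sum over a spin is
\begin{equation}
\int_X f\,d\mu=\frac1{4\pi^2}\bigg(\sum_{\epsilon=0,1}\int_0^\infty f(x,\epsilon)\,x\tanh(\pi x)\,dx+\sum_{n=1,3,5,\dots}n\,f(n)\bigg),
\end{equation}
and the weights are
\begin{equation}\label{real}
\begin{aligned}
\w_\beta(x,\epsilon\,|\,y,\epsilon')&=\pi^{2\beta}\prod_\pm E_{\beta/2}\big(|\epsilon-\epsilon'|-\tfrac12+\ii(x\pm y)\big)^2,\\
\w_\beta(x,\epsilon\,|\,n)&=(2\pi)^{2\beta}\,E_\beta(n+2\ii x)^2,\\
\w_\beta(m\,|\,n)&=(2\pi)^{2\beta}\,E_\beta(m+n)\,E_\beta(|m-n|).
\end{aligned}
\end{equation}
They satisfy \eqref{str} for any choice of the three outer spins, with $\mathcal R=\frac4\pi\prod_j\Gamma(\beta_j)\cos(\pi\beta_j/2)$.

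For non-archimedean $F$, with residue field of size $q$ and $\psi$ unramified, the spin space is a countable union of intervals, circles and points. If $\mathfrak f(\rho\times\sigma)$ denotes the exponent of the conductor of the pair, then
\begin{equation}\label{padic}
\w_\beta(\rho,\sigma)=q^{-\beta\,\mathfrak f(\rho\times\sigma)/2}\,
\frac{L\big(\frac{1-\beta}2,\rho\times\sigma\big)}{L\big(\frac{1+\beta}2,\rho\times\sigma\big)},\qquad
\mathcal R=\prod_{j=1}^3\frac{1-q^{\beta_j-1}}{1-q^{-\beta_j}} .
\end{equation}
Each weight is a rational function of $q^{\beta/2}$. For two unramified spins, with Satake parameters $x^{\pm1}$ and $y^{\pm1}$, it is
\[
\prod_{\pm,\pm}\frac{1-q^{-(1+\beta)/2}x^{\pm1}y^{\pm1}}{1-q^{-(1-\beta)/2}x^{\pm1}y^{\pm1}} .
\]
For two supercuspidal spins which are not unramified twists of each other, it is the pure power $q^{-\beta\,\mathfrak f(\rho\times\sigma)/2}$.

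The models \eqref{real} and \eqref{padic} were obtained directly from harmonic analysis, and we do not know whether they have elliptic deformations. The form of \eqref{main} suggests a further extension. Its right side is the gamma factor of the exterior square, twisted by $\omega$, of the six-dimensional parameter $\bigoplus_j\sigma_j\otimes\ab^{s_j}$. One may therefore ask whether the identity holds for an arbitrary six-dimensional parameter satisfying the balancing condition, and whether the multiple integrals of \cite{DM} have analogues over every local field. Neither question is settled here.

\end{document}
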